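\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\tU}{\tilde U}
\newcommand{\Eb}{\bar E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Superlinear growth of the entanglement bandwidth in random unitary circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the entanglement spectrum of a Haar-random brickwork circuit spreads before the light cone has crossed the subsystem. Numerical and heuristic work has indicated that the entanglement bandwidth grows linearly with time $t$. We prove that it grows faster. For every local dimension, including qubits, the center of the spectrum moves as $t^2$, its standard deviation grows as $t^{3/2}$, and its two ends separate as $t^2$. More generally, the mean of the lowest or highest fraction $x\le 1/2$ of the levels lies at a distance of order $t^{3/2}\sqrt{\log(1/x)}$ from the center, with upper and lower bounds that match up to constants. At typical times we also bound the density of states, and deduce that the Schmidt values of a single sample follow a $1/f$ distribution on most entanglement-energy scales between $t^{5/4}$ and $t^{3/2}$.
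\end{abstract}

\maketitle

How a product state turns into a locally thermal one is a basic question about isolated quantum systems. Random unitary circuits have answered much of it at the level of entanglement entropies, whose growth can be mapped to classical statistical mechanics~\cite{nrvh,keyserlingk,zhou}. These entropies, however, are controlled by the largest eigenvalues of the reduced density matrix (RDM). They say little about the rest of the entanglement spectrum~\cite{lihaldane}, which contains almost all of the levels.

Chang, Chen, Gopalakrishnan, and Pixley~\cite{ccgp} studied the whole spectrum numerically. They found that, until the light cone crosses the subsystem, the eigenvalues of the RDM have a $1/f$ distribution over a widening range. For random circuits they reported that the entanglement bandwidth grows linearly in time. They explained this by a heuristic operator-spreading argument, in which even the smallest eigenvalues have entanglement energies of order $t$. Later work used the $1/f$ form to analyze level statistics~\cite{rgpp}, and developed a quantum-channel method for computing the spectrum~\cite{gl}; Ref.~\cite{gl} also quotes the linear law and notes that this structure is not fully understood. To our knowledge neither the growth law nor the $1/f$ form has been derived.

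In this work we treat this regime rigorously, at any fixed local dimension. There are three results. (i)~The mean entanglement energy is exactly a sum of independent terms, one for each gate in the backward light cone of the cut, and so grows as $t^2$. (ii)~The bandwidth grows as $t^{3/2}$. This is our main result, and it replaces the linear law. It is one case of a two-sided estimate that covers the spectrum from one end to the other. (iii)~At typical times the levels do not cluster, and a coarse-grained $1/f$ law holds in individual samples. We state the results and describe the arguments here; complete proofs are in the Supplementary Material.

\textit{Models}.---We consider a chain of qudits of dimension $q\ge2$, prepared in a product state. Layers of two-site gates act alternately on the even and odd bonds. The gates are independent and Haar distributed on $U(q^2)$. The chain is cut at one bond, and $n$ denotes the number of layers up to and including the last one with a gate on that bond. One time step of Ref.~\cite{ccgp} consists of two layers, so $n=2t$ or $2t-1$. We assume that there are at least $n$ sites on each side of the cut. This is the regime $t\le l_A/2$ of Ref.~\cite{ccgp}, where $l_A$ is the subsystem size. Angle brackets denote averages over the gates. The letters $c$, $C$, and $n_0$ denote positive constants that depend only on $q$ and may change from line to line.

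\textit{Measured quantities}.---The RDM has, almost surely, $D=q^n$ nonzero eigenvalues $\lambda_j$. The entanglement energies $E_j=-\log\lambda_j$ are ordered as $E_1\le\dots\le E_D$. The center and width of the spectrum of one sample are
\begin{equation}
\Eb=\frac1D\sum_jE_j,\qquad \sigma^2=\frac1D\sum_j(E_j-\Eb)^2 .
\end{equation}
Reference~\cite{ccgp} measures the width by quartiles,
\begin{equation}
w=2\big(E_{\lceil D/2\rceil}-E_{\lceil D/4\rceil}\big),
\end{equation}
and we treat this definition as well. To resolve the shape of the spectrum we use the distances from the center to the means of the $k$ lowest and $k$ highest levels,
\begin{equation}
\delta_k^-=\Eb-\frac1k\sum_{j\le k}E_j,\qquad
\delta_k^+=\frac1k\sum_{j>D-k}E_j-\Eb .
\end{equation}
Clustering is measured by the fraction of close pairs,
\begin{equation}
P(h)=D^{-2}\,\#\{(j,j'):|E_j-E_{j'}|\le h\}.
\end{equation}

\textit{Center of the spectrum}.---We contract the circuit in the spatial direction, a standard device~\cite{banuls,akila,bkp,irk,lugrover}. Read from left to right, a gate $U$ becomes the nonunitary matrix
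\begin{equation}
\langle vv'|\tU|uu'\rangle=\langle u'v'|U|uv\rangle ,
\label{dual}
\end{equation}
where $u$ and $v$ refer to the left and right qudits and primes denote outputs. A gate in the first layer prepares a two-site state, which we regard as a $q\times q$ matrix $\psi$. The $\lambda_j$ are then the squared singular values of a $D\times D$ matrix $M_n$ acting on a ``dual chain'' of $n$ qudits. This matrix is a product of $n(n-1)/2$ local factors $\tU$ and $n$ local factors $\psi$, arranged in $2n-1$ columns of nonoverlapping gates.

Every factor is square, so the determinant factorizes:
\begin{equation}
\Eb=-\sum_{\tU}\frac{\log|\det\tU|^2}{q^2}-\sum_\psi\frac{\log|\det\psi|^2}{q}.
\label{det}
\end{equation}
Let $\kappa=-q^{-2}\langle\log|\det\tU|^2\rangle$ and $\kappa'=-q^{-1}\langle\log|\det\psi|^2\rangle$.

\textbf{Theorem 1.} \textit{The constants $\kappa$ and $\kappa'$ are finite and positive, and}
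\begin{equation}
\avg{\Eb}=\kappa\,\frac{n(n-1)}2+\kappa' n,\qquad \Var\Eb\le Cn^2 .
\end{equation}

Since $E_1\le n\log q$, this already shows that the full range of the spectrum is at least quadratic in time. It leaves open how widely the bulk of the levels is spread.

\textit{Entanglement bandwidth}.---The spread is given by the following theorem.

\textbf{Theorem 2.} \textit{For all $n\ge n_0$ and $1\le k\le D/2$,}
\begin{equation}
c\,n^{3/2}\sqrt{\log\tfrac Dk}\;\le\;\avg{\delta_k^\pm}\;\le\;C\,n^{3/2}\sqrt{\log\tfrac Dk},
\label{main}
\end{equation}
\textit{and $\Var\delta_k^\pm\le Cn^2$. With probability at least $1-C/n$,}
\begin{equation}
c\,n^{3/2}\le\sigma\le Cn^{3/2},\qquad c\,n^2\le E_D-E_1\le Cn^2 .
\label{widths}
\end{equation}

Up to constants, Eq.~\eqref{main} is the result for a Gaussian density of states with variance $n^3$, and it holds out to the extreme levels.

The upper bound is the easier half. One column of $M_n$ is a tensor product of $O(n)$ gates, so its logarithmic singular values have width $O(\sqrt n)$. By Horn's inequalities~\cite{horn}, the $\delta_k^\pm$ of a product are at most the sums of those of its factors, and there are $2n-1$ columns. Mochizuki and Hamazaki~\cite{mh} used this type of argument to bound the total range of the Lyapunov spectrum of a monitored circuit.

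The lower bound must show that the columns add coherently, although they are independent and do not commute. The product of the $k$ largest singular values is the greatest factor by which $M_n$ expands volumes in a $k$-dimensional subspace, so it suffices to find a good trial subspace. We group dual sites into $m\propto n$ blocks of fixed length $b$ and mark one state in each block. The trial subspace is the one in which at least $r$ blocks are in their marked state.

Let $d$ be the number of dimensions of this subspace in which a given block is decisive. We normalize the gates so that $\langle\log|\det|\rangle=0$. A gate inside a block then simply updates the marked state, and raises the mean logarithm of the squared volume by at least $\gamma d$, with $\gamma>0$. A gate between blocks spoils the structure. However, apart from a power of its determinant, it enters the volume through a polynomial of degree at most $3d$. It can therefore be replaced by the identity at a cost $O(d)$. This use of Jensen's formula is in the spirit of Mahler's inequalities for polynomials~\cite{mahler} and Herman's lower bound on Lyapunov exponents~\cite{herman}.

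For large $b$ the gains outweigh the costs, leaving a net gain of order $d$ per gate. Near the middle of the spectrum $d/D\sim n^{-1/2}$, which is the familiar influence of one voter in a majority vote~\cite{odonnell}. There are of order $n^2$ gates, and the exponent $3/2$ follows.

\textit{The $1/f$ law}.---A large variance does not prevent the levels from gathering in a few narrow clusters. We exclude this at typical times. Let $n$ be drawn uniformly from $\{N,\dots,2N-1\}$, and let $\avg{\cdot}_N$ denote the average over both $n$ and the gates. (Restricting $n$ to one parity only changes the constants.)

For an integer $\nu\ge2$, define the energy scales
\begin{equation}
h_\mu=\nu^\mu N^{5/4},\qquad 0\le\mu\le J=\left\lfloor\frac{\log N}{4\log\nu}\right\rfloor .
\end{equation}
Let $\varrho_\mu(E)$ be the normalized histogram of the levels of one sample, with bin edges at the multiples of $h_\mu$.

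\textbf{Theorem 3.} \textit{Let $N\ge n_0$.}

\textit{(a) For $h\ge N^{5/4}$,}
\begin{equation}
\avg{P(h)}_N\le C\,h/N^{3/2}.
\label{pairs}
\end{equation}
\textit{For $N^{-1/4}\le\epsilon\le1$, with probability at least $1-C\epsilon$,}
\begin{equation}
\epsilon N^{3/2}\le w\le CN^{3/2}.
\label{wbound}
\end{equation}

\textit{(b) If $J\ge1$, then}
\begin{equation}
\frac1J\sum_{\mu=0}^{J-1}\avg{\int|\varrho_\mu-\varrho_{\mu+1}|\,dE}_N\le C\,J^{-2/5}.
\label{flat}
\end{equation}

Part (a) extends the $t^{3/2}$ law to the quartile width. Part (b) is the $1/f$ law. Fix any $\nu$ and let $N\to\infty$. At most scales, the bin containing a typical level then shares its levels almost equally among its $\nu$ sub-bins. Equal numbers of eigenvalues in equal intervals of $\log\lambda$ is the statement that their density is proportional to $1/\lambda$.

The proof compares depths $n$ and $n+\ell$. At a cost $O(n)$ we can cut the deeper dual circuit into a copy of $M_n$ and an independent strip of $\ell$ sites. The spectrum of the strip has width at least of order $n\sqrt\ell$. Convolving with it raises the mean distance between levels by an amount that grows with the number of close pairs. By Theorem 2 that mean distance is only $O(n^{3/2})$, so close pairs must be rare at most depths.

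\textit{Dependence on the gate ensemble}.---The proofs use two properties of the gate distribution: it has a bounded density with respect to Haar measure, and it is invariant under single-site rotations of each leg. Theorems 1--3 therefore hold for independent gates drawn from any fixed ensemble with these properties, with constants that depend on the ensemble. This includes gates whose entangling power is arbitrarily weak.

\textit{Discussion}.---The estimate of Ref.~\cite{ccgp} ties a small eigenvalue to the amplitude of one operator near the light cone, which is exponentially small in $t$. Equation~\eqref{det} shows that a typical eigenvalue is instead suppressed by a constant factor for every gate inside the cone. The bandwidth data of Ref.~\cite{ccgp} cover about eight layers in this regime. They need not conflict with our results, which are asymptotic and whose constants we have not optimized.

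The separation between the center ($t^2$) and the width ($t^{3/2}$) has a consequence for truncation. With probability at least $1-C/n$, all but $De^{-cn}$ eigenvalues of the RDM are below $e^{-\kappa n^2/6}$. An exponentially small fraction of the Schmidt vectors thus reproduces the state with error $e^{-cn^2}$. It also follows that the R\'enyi entropies obey $S_\alpha\le n(\log q-c)+o(1)$ for each fixed $0<\alpha<1$, with $c$ independent of $\alpha$, whereas $S_0=n\log q$. The limits $\alpha\to0$ and $t\to\infty$ do not commute.

Several questions remain open. We have not shown that $\sigma/n^{3/2}$ converges, or that the limiting shape is exactly Gaussian. Theorem 3 concerns typical depths and most coarse scales, rather than every depth and windows of width $O(1)$. We have not addressed level repulsion, the later compression of the spectrum, or Hamiltonian dynamics.

\clearpage
\onecolumngrid
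\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\Large Supplementary Material for ``Superlinear growth of the entanglement bandwidth in random unitary circuits''}
\end{center}

This supplement constructs the dual circuit, proves an estimate for polynomials of one random gate, and then proves Theorems 1--3. We write $Q=q^2$. We use two standard inequalities~\cite{blm}. Hoeffding's lemma states that a mean-zero variable $X$ confined to an interval of length $R$ obeys $\mathbb E\,e^{\beta X}\le e^{\beta^2R^2/8}$. The Efron--Stein inequality states that the variance of a function of independent variables is at most the sum, over the variables, of its mean conditional variance when all the others are held fixed.

\section{The dual circuit}

Label the bonds by integers $i$, with the cut at $i=0$, and the layers by $s=1,\dots,n$. There is a gate at $(i,s)$ when $i\equiv n-s \pmod 2$. The backward light cone of the cut consists of the gates with $|i|\le n-s$, so it has $n-s+1$ gates in layer $s$. It contains every gate on the cut, and every predecessor of each of its gates. We may therefore apply these gates first. The remaining gates act on one side of the cut only, and do not change the Schmidt values.

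The cone prepares a state on $2n$ sites. In each layer, one output leg leaves the cone on the left and one on the right. Let $M_n$ be the matrix of amplitudes of this state, with the $n$ left legs as column index and the $n$ right legs as row index. The $\lambda_j$ are the nonzero eigenvalues of $M_n^\dagger M_n$.

Regard the output legs of layer $s$, taken from left to right, as the successive states of a single qudit, which we call dual site $s$. For $s\ge2$ the gate at $(i,s)$ maps its two left legs to its two right legs by the matrix $\tU$ of Eq.~\eqref{dual}, acting on dual sites $s-1$ and $s$. For $s=1$ its inputs are fixed, and it acts on dual site $1$ by the matrix $\psi_{vu}=\langle uv|U|\text{initial state}\rangle$. Hence
\begin{equation}
M_n=A_{n-1}A_{n-2}\cdots A_{-(n-1)},
\label{product}
\end{equation}
where the column $A_i$ is the product of the dual gates at bond $i$. These all have the same parity of $s$, so they act on disjoint dual sites. The dual bond $(s-1,s)$ carries $n-s+1$ gates in total. Both $\tU$ and $\psi$ are linear in $U$, with $\tr\tU^\dagger\tU=Q$ and $\tr\psi^\dagger\psi=1$.

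For an invertible $D\times D$ matrix $A$, let $y_1\ge\dots\ge y_D$ be the logarithms of the eigenvalues of $A^\dagger A$, and let $\bar y$ be their mean. Define
\begin{equation}
\Phi_k(A)=\sum_{j\le k}(y_j-\bar y)=\log\|\Lambda^kA\|^2-\frac kD\log|\det A|^2 ,
\label{Phi}
\end{equation}
where $\Lambda^kA$ is the $k$th exterior power and $\|\cdot\|$ is the operator norm. The function $\Phi_k$ is unchanged by rescaling $A$, is concave in $k$, and vanishes at $k=0$ and $k=D$. Since the norm is submultiplicative, $\Phi_k(AA')\le\Phi_k(A)+\Phi_k(A')$. Finally,
\begin{equation}
k\delta_k^-=\Phi_k(M_n),\qquad k\delta_k^+=\Phi_k(M_n^{-1})=\Phi_{D-k}(M_n).
\label{deltaPhi}
\end{equation}

\section{Polynomials of a random gate}

\textbf{Lemma 1.} \textit{Let $f\not\equiv0$ map $Q\times Q$ complex matrices to a finite-dimensional complex normed space. Suppose that its components are homogeneous polynomials of degree $k\ge1$ in the matrix entries, not involving their conjugates. Then $\log\|f(U)\|$ is square integrable, and there is a constant $C_1$, depending only on $q$, such that}
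\begin{align}
\Var\log\|f(U)\|^2&\le C_1k^2,\label{var}\\
\avg{\log\|f(U)\|^2}&\ge\log\|f(Z)\|^2-C_1k\qquad\text{\textit{for every matrix $Z$ with $\|Z\|\le q$.}}\label{replace}
\end{align}

\textit{Proof.} Let $f_*$ be the maximum of $\|f\|$ over unitaries, attained at $U_0$. A matrix of norm at most one has the form $V\,\mathrm{diag}(z_1,\dots,z_Q)\,V'$ with $V,V'$ unitary and $|z_j|\le1$. The maximum principle in each $z_j$, together with homogeneity, gives $\|f(Z)\|\le\|Z\|^kf_*$ for all $Z$. In particular $f_*>0$. Both claims then follow from
\begin{equation}
\avg{\big(\log f_*-\log\|f(U)\|\big)^2}\le Ck^2 ,
\label{remez}
\end{equation}
which we now prove.

Choose a linear functional $\mathcal L$ of norm one with $\mathcal L(f(U_0))=f_*$, and set $g(Z)=\mathcal L(f(U_0Z))/f_*$. Then $g(1)=1$, $|g(Z)|\le1$ for $\|Z\|\le1$, and
\[
0\le\log f_*-\log\|f(U_0U)\|\le-\log|g(U)| .
\]
As $U_0U$ is Haar distributed, it suffices to bound $\langle\log^2|g(U)|\rangle$.

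Consider the M\"obius map $\chi(Z)=(1+2Z)(2+Z)^{-1}$. For a fixed unitary $U$, put $H(z)=g(\chi(zU))$. This is a rational function whose numerator and denominator have degree at most $Qk$. On the closed unit disk it has no poles and $|H|\le1$, while $H(0)=2^{-k}$. By Jensen's formula, the mean of $\log|H(e^{i\theta})|$ over $\theta$ lies between $-k\log2$ and $0$.

Up to a constant, $\log|H(e^{i\theta})|$ is a sum of at most $2Qk$ terms $\pm\log|e^{i\theta}-\zeta|$. By its Fourier series, each term has variance at most $\sum_{j\ge1}(2j^2)^{-1}<1$, whatever the value of $\zeta$. So the standard deviation of the sum is at most $2Qk$, and
\[
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\log^2|g(\chi(e^{i\theta}U))|\le5Q^2k^2 .
\]
Averaging over $U$ gives $\langle\log^2|g(\chi(U))|\rangle\le5Q^2k^2$. The map $\chi$ is a diffeomorphism of the compact group $U(Q)$. The law of $\chi(U)$ therefore has a density, with respect to Haar measure, that is bounded below by a positive constant. This proves Eq.~\eqref{remez}. \hfill$\square$

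The quantity averaged in Eq.~\eqref{remez} is nonnegative, so the lemma also holds for any gate distribution of bounded density.

\subsection{Proof of Theorem 1}

The polynomials $\det\tU$ and $\det\psi$ are not identically zero: take the swap gate for the first, and a gate preparing a maximally entangled state for the second. By Lemma 1, their logarithms are square integrable, and $M_n$ is almost surely invertible. The singular values of the gates are at most $q$, so the logarithms of the individual singular values are square integrable too.

Taking the determinant of Eq.~\eqref{product} gives Eq.~\eqref{det}, a sum of $n(n+1)/2$ independent terms. This gives the stated mean and variance. The inequality of arithmetic and geometric means gives $\kappa'\ge\log q$. It also gives $|\det\tU|\le1$, with equality only if $\tU$ is unitary. Unitarity of $\tU$ is a real-analytic condition on the connected group $U(Q)$ that fails at $U=1$, so it has probability zero. Hence $\kappa>0$. \hfill$\square$

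\section{Upper bounds and fluctuations}

For a dual gate $G$, let $R_G$ be the logarithm of the ratio of the largest to the smallest eigenvalue of $G^\dagger G$. Put $R_i^2=\sum_{G\in A_i}R_G^2$ and $\cR=\sum_iR_i$. The $2n-1$ variables $R_i$ are independent, with $\langle R_i^2\rangle\le Cn$. Thus
\begin{equation}
\avg{\cR}\le Cn^{3/2},\qquad\Var\cR\le Cn^2,\qquad\avg{\cR^2}\le Cn^3 .
\label{Rmom}
\end{equation}

Fix the gates. The column $A_i$ is a tensor product, so for a uniformly chosen level, $y_j-\bar y$ is a sum of independent mean-zero variables with ranges $R_G$. Convexity and Hoeffding's lemma give, for $\beta>0$,
\[
e^{\beta\Phi_k(A_i)/k}\le\frac1k\sum_{j=1}^De^{\beta(y_j-\bar y)}\le\frac Dk\,e^{\beta^2R_i^2/8}.
\]
Optimizing over $\beta$ gives $\Phi_k(A_i)/k\le R_i\sqrt{\frac12\log(D/k)}$. The same bound holds for $A_i^{-1}$. Summing over the columns,
\begin{equation}
\delta_k^\pm\le\cR\sqrt{\tfrac12\log(D/k)},\qquad1\le k\le D .
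\label{upper}
\end{equation}
With Eq.~\eqref{Rmom}, this is the upper bound in Eq.~\eqref{main}.

Next, $\Eb-E_k\le\delta_k^-$ and $E_k-\Eb\le\delta^+_{D+1-k}$. Hence
\[
(E_k-\Eb)^2\le\frac{\cR^2}2\left[\log\frac Dk+\log\frac D{D+1-k}\right].
\]
Since $D^{-1}\sum_k\log(D/k)\le1$, we obtain
\begin{equation}
\sigma\le\cR .
\label{sigmaR}
\end{equation}

For the fluctuations, hold all gates but one fixed. Then $\Lambda^kM_n$ is a homogeneous polynomial of degree $k$ in the remaining gate. By Eq.~\eqref{var}, the first term of Eq.~\eqref{Phi} has conditional variance at most $Ck^2$, and by Eq.~\eqref{det} so does the second. In $\Phi_k(M_n^{-1})$ we may replace each inverse gate by its adjugate, because $\Phi_k$ is scale invariant. The degree is then at most $(Q-1)k$, and the same bound applies. There are $n(n+1)/2$ gates, so the Efron--Stein inequality gives $\Var\delta_k^\pm\le Cn^2$.

We can now also derive the truncation bounds quoted in the Discussion. By Eq.~\eqref{upper}, the fraction of levels below $\Eb-z$ is at most $e^{-2z^2/\cR^2}$ for $z>0$. With probability at least $1-C/n$ we have $\Eb\ge\kappa n^2/3$ and $\cR\le Cn^{3/2}$. Taking $z=\kappa n^2/6$ shows that at most $De^{-cn}$ eigenvalues exceed $e^{-\kappa n^2/6}$. For $0<\alpha<1$, concavity then gives $\sum_j\lambda_j^\alpha\le(De^{-cn})^{1-\alpha}+De^{-\alpha\kappa n^2/6}$. This is the stated bound on $S_\alpha=(1-\alpha)^{-1}\log\sum_j\lambda_j^\alpha$.

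\section{Lower bounds}

In this section we rescale the dual gates to $G=e^{\kappa/2}\tU$ and $G=e^{\kappa'/2}\psi$, so that $\avg{\log|\det G|}=0$. This does not affect $\Phi_k$.

\subsection{Gain from one gate}

\textbf{Lemma 2.} \textit{There is $\gamma>0$, depending only on $q$, with the following property. If $\phi$ is a unit vector on any number of dual sites and $G=e^{\kappa/2}\tU$ acts on two of them, then $\langle\log\|G\phi\|^2\rangle\ge\gamma$.}

\textit{Proof.} We have $\|G\phi\|^2=\tr(\tau G^\dagger G)$, where $\tau$ is the state of the two sites. The logarithm is concave in $\tau$, so it suffices to treat unit vectors $\phi\in\mathbb C^q\otimes\mathbb C^q$.

The law of $G$ is invariant under $G\to G(V_1\otimes V_2)$ for single-site unitaries $V_1,V_2$. The matrix $\langle\log G^\dagger G\rangle$ thus commutes with all $V_1\otimes V_2$ and is a multiple of the identity. It is traceless, so it vanishes. Concavity gives
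\[
\log(\phi^\dagger G^\dagger G\phi)\ge\phi^\dagger(\log G^\dagger G)\phi ,
\]
with equality only if $\phi$ is an eigenvector of $G^\dagger G$. Therefore $\langle\log\|G\phi\|^2\rangle>0$, unless $\phi$ is an eigenvector for almost every $U$.

Being an eigenvector is a real-analytic condition on $U$, so in that case it would hold for every $U$. If $U$ is a product of single-site unitaries, then $G^\dagger G$ is proportional to the projector on a maximally entangled unit vector $\Omega$, and every such $\Omega$ arises in this way. We would then have $|\Omega^\dagger\phi|\in\{0,1\}$ for all $\Omega$. These vectors form a connected set, so the value would be the same for all of them. It cannot be $1$, since they are not all parallel. It cannot be $0$, since they span the space.

So $\langle\log\|G\phi\|^2\rangle>0$ for each $\phi$. This function of $\phi$ is continuous by dominated convergence, and the unit sphere is compact. \hfill$\square$

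\subsection{Threshold subspaces}

Fix an integer $b\ge2$ such that
\begin{equation}
(b-1)\gamma\ge12C_1+1,
\label{bchoice}
\end{equation}
and put $p=q^{-b}$. Both depend only on $q$.

\textbf{Lemma 3.} \textit{Let $A$ be a product, in any fixed order, of independent dual gates on a chain with Hilbert space dimension $D$: gates $\tU$ on bonds, and gates $\psi$ on site $1$. Let $I$ be an interval of $L\ge b$ sites that does not contain site $1$. Suppose that every bond with an end in $I$ carries at most $2T$ gates, and every bond with both ends in $I$ carries at least $T$ gates. Let $m=\lfloor L/b\rfloor$, and let $F(x)$ be the piecewise linear function with $F(k/D)=\avg{\Phi_k(A)}/D$. Then for $0<x\le1/2$,}
\begin{equation}
\min\{F(x),F(1-x)\}\ge c\,T\,x\,\sqrt{m\,\min\{m,\log(1/x)\}} .
\label{lower}
\end{equation}

\textit{Proof.} \textit{Step 1: the subspaces.} Choose $m$ adjacent blocks of $b$ sites inside $I$. Let $\phi=(\phi_1,\dots,\phi_m)$ be a list of unit vectors, one for each block. Let $\Pi_a$ project block $a$ onto $\phi_a$, and set $B=\sum_a\Pi_a$. In the maximally mixed state the $\Pi_a$ are independent Bernoulli variables of mean $p$. The eigenvalue of $B$ is therefore distributed as a binomial variable $B_m$, with $m$ trials and success probability $p$.

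Fix $1\le r\le m$, and let $W_\phi$ be the spectral subspace $\{B\ge r\}$. Its dimension $k$, and the dimension $d$ of the subspace $\{\Pi_a=1,\ B=r\}$, are
\begin{equation}
k=D\,\Pr(B_m\ge r),\qquad d=D\,p\,\Pr(B_{m-1}=r-1).
\end{equation}
Neither depends on $\phi$ or $a$.

For a $k$-dimensional subspace $W$ with orthonormal basis $e_1,\dots,e_k$, define $\vol(A|W)=\|Ae_1\wedge\dots\wedge Ae_k\|^2$. Then $\vol(A'G|W)=\vol(A'|GW)\vol(G|W)$ and $\vol(A|W)\le\|\Lambda^kA\|^2$. Our normalization of the gates gives
\begin{equation}
\avg{\Phi_k(A)}\ge\avg{\log\vol(A|W_\phi)}.
\label{trial}
\end{equation}

\textit{Step 2: removing one gate.} For a random product $A'$ of dual gates, put $v(A')=\inf_\phi\avg{\log\vol(A'|W_\phi)}$, so that $v(1)=0$. Let $G$ be a further gate, independent of $A'$. We compare $v(A'G)$ with $v(A')$ in three cases.

Two observations are used repeatedly. Suppose that a subspace $W_-$ is the full Hilbert space of the sites of $G$, tensored with a subspace of the other sites. Then $GW_-=W_-$. Moreover, the determinant of $G$ on $W_-$ is a fixed power of $\det G$, so the logarithm of its modulus has mean zero.

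(i) If $G$ touches no block, then $W_\phi$ itself has this form, and $v(A'G)=v(A')$.

(ii) Suppose that $G$ acts inside block $a$. Write
\[
W_\phi=W_-\oplus(\phi_a\otimes Y),\qquad W_-=\{B-\Pi_a\ge r\}.
\]
Here $Y$ is the subspace of the sites outside block $a$ on which $B-\Pi_a=r-1$, and $\dim Y=d$. The two summands remain orthogonal after $G$ acts, because they have different values of $B-\Pi_a$. Hence $GW_\phi=W_{\phi'}$, where $\phi'$ is $\phi$ with $\phi_a$ replaced by $G\phi_a/\|G\phi_a\|$, and
\[
\vol(G|W_\phi)=|\det G|^{2\dim W_-/Q}\,\|G\phi_a\|^{2d}.
\]
By Lemma 2 and the independence of $A'$ and $G$,
\begin{equation}
v(A'G)\ge v(A')+\gamma d .
\end{equation}

(iii) Otherwise $G$ crosses the boundary of a block. Let $W_-\subset W_\phi$ be the subspace on which at least $r$ of the blocks not touched by $G$ are in their marked states. Let $d'=k-\dim W_-$. If $G$ touches one block, then $d'=d$. If it touches two, then with $\pi_j=\Pr(B_{m-2}=j)$,
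\[
d'/D=p(2-p)\pi_{r-1}+p^2\pi_{r-2},\qquad d/D=p(1-p)\pi_{r-1}+p^2\pi_{r-2}.
\]
Since $p\le1/2$, we have $d'\le3d$ in both situations.

Let $\omega$ be the wedge product of an orthonormal basis of $W_-$, and complete this basis to one of $W_\phi$ with vectors $e_1,\dots,e_{d'}$. Then
\[
\vol(A'G|W_\phi)=|\det G|^{2\dim W_-/Q}\,\|f(U)\|^2,\qquad
f(U)=(\Lambda^kA')(\omega\wedge Ge_1\wedge\dots\wedge Ge_{d'}).
\]
For fixed $A'$, the function $f$ is a homogeneous polynomial of degree $d'$ in the physical gate $U$. The value $G=1$ corresponds to the matrix $Z=e^{-\kappa/2}\sum_{u,u'}|u'u'\rangle\langle uu|$. This has $\|Z\|\le q$ and $\|f(Z)\|^2=\vol(A'|W_\phi)$. Equation~\eqref{replace} therefore gives
\begin{equation}
v(A'G)\ge v(A')-3C_1d .
\end{equation}

\textit{Step 3: summing over gates.} At least $m(b-1)T$ gates are of type (ii), and at most $2T(m+1)\le4mT$ are of type (iii). By induction on the number of gates and Eq.~\eqref{bchoice},
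\[
v(A)\ge dmT\,[(b-1)\gamma-12C_1]\ge dmT .
\]
We use the binomial identity $\mathbb E[(B_m-mp)\mathbf 1_{B_m\ge r}]=mp(1-p)\Pr(B_{m-1}=r-1)$. With Eq.~\eqref{trial}, it gives
\begin{equation}
F\big(\Pr(B_m\ge r)\big)\ge T\,\mathbb E\big[(B_m-mp)\mathbf 1_{B_m\ge r}\big].
\label{corners}
\end{equation}
This also holds for $r=0$ and $r=m+1$, where both sides vanish.

Consider the maximum of $\mathbb E[\theta(B_m-mp)]$ over random variables $\theta\in[0,1]$ with mean $x$. It is attained by putting the weight on the largest values of $B_m$. As a function of $x$ it is piecewise linear, with corners at $x=\Pr(B_m\ge r)$. Since $F$ is concave, Eq.~\eqref{corners} implies
\begin{equation}
F(\mathbb E\theta)\ge T\,\mathbb E[\theta(B_m-mp)]\qquad\text{for every random variable }\theta\in[0,1].
\label{binom}
\end{equation}

\textit{Step 4: binomial tails.} For $1\le g\le m$, divide the $m$ trials into $g$ groups of size at least $m/(2g)$. Let $X_1,\dots,X_g$ be the centered sums of the groups. H\"older's inequality gives $\mathbb E|X_j|\ge(\mathbb EX_j^2)^{3/2}/(\mathbb EX_j^4)^{1/2}\ge c\sqrt{m/g}$. Put
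\[
\theta_j=\tfrac12+\tfrac14(\sgn X_j-\mathbb E\sgn X_j)\in[0,1],
\]
so that $\mathbb E\theta_j=1/2$ and $\mathbb E[\theta_jX_j]=\mathbb E|X_j|/4$. Apply Eq.~\eqref{binom} with $\theta=\prod_j\theta_j$, and with $\theta=1-\prod_j(1-\theta_j)$. This gives
\[
\min\{F(2^{-g}),F(1-2^{-g})\}\ge T\,2^{1-g}\sum_j\tfrac14\mathbb E|X_j|\ge c\,T\,2^{-g}\sqrt{mg}.
\]
By concavity, $F(x)/x$ and $F(1-x)/x$ are nonincreasing in $x$. Choosing $g=\min\{m,\lfloor\log_2(1/x)\rfloor\}$ proves Eq.~\eqref{lower}. \hfill$\square$

\subsection{Proof of Theorem 2}

Apply Lemma 3 to $M_n$ with $I=\{2,\dots,\lfloor n/2\rfloor\}$. Each bond with an end in $I$ carries between $n/2$ and $n$ gates, so we may take $T=n/2$. For $n\ge n_0$ we have $m\ge cn$. Since $\log(D/k)\le n\log q$, it follows that $\min\{m,\log(D/k)\}\ge c\log(D/k)$. Equations~\eqref{lower} and \eqref{deltaPhi} now give the lower bound in Eq.~\eqref{main}. The upper bound and the variance bound were proved in the previous section.

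For Eq.~\eqref{widths}, note that
\[
E_D-E_1=\delta_1^-+\delta_1^+,\qquad \tfrac13\delta^-_{\lfloor D/2\rfloor}\le\sigma\le\cR .
\]
The middle inequality holds because $\sigma\ge D^{-1}\sum_j|E_j-\Eb|$. The variables $\delta_1^\pm$, $\delta^-_{\lfloor D/2\rfloor}$, and $\cR$ all have variance at most $Cn^2$. Chebyshev's inequality, with Eqs.~\eqref{main} and \eqref{Rmom}, completes the proof. \hfill$\square$

\section{Density of states}

\subsection{Cutting the dual circuit}

For an invertible matrix $A$ of dimension $D$, the mean distance between two levels is
\begin{equation}
\Gamma(A)=\frac1{D^2}\sum_{j,j'}|y_j-y_{j'}|=\frac2{D^2}\sum_j(D+1-2j)\,y_j=\frac4{D^2}\sum_{k=1}^D\Phi_k(A).
\label{gini}
\end{equation}
Write $\Gamma_n=\avg{\Gamma(M_n)}$. Since $\Gamma(M_n)\le\sqrt2\,\sigma$, Eqs.~\eqref{Rmom} and \eqref{sigmaR} give $0\le\Gamma_n\le Cn^{3/2}$. The law of $M_n$ does not depend on the length of the chain, so we are free to compare different depths.

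Let $b+1\le\ell\le n$. In $M_{n+\ell}$, the dual bond $(\ell,\ell+1)$ carries $n$ gates. Replace each of them by $1\otimes\psi$, where $\psi$ is a new independent first-layer gate acting on site $\ell+1$. The result is a tensor product $M'\otimes M_n$ of independent matrices. The first factor is a strip on the sites $1,\dots,\ell$. The second has exactly the law of the depth-$n$ circuit.

We make the replacements one at a time. The matrix $Z$ whose dual is $1\otimes\psi$ has Hilbert--Schmidt norm $\sqrt q$, so Eq.~\eqref{replace} applies. Each replacement therefore lowers the mean of the first term of Eq.~\eqref{Phi} by an amount that we do not need to control, but raises it by at most $C_1k$. It changes the mean of the second term by $k(\kappa'-\kappa)$. Hence $\avg{\Phi_k(M_{n+\ell})}\ge\avg{\Phi_k(M'\otimes M_n)}-Ckn$ for all $k$. Summing over $k$ with Eq.~\eqref{gini},
\begin{equation}
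\Gamma_{n+\ell}\ge\avg{\Gamma(M'\otimes M_n)}-Cn .
\label{cut}
\end{equation}

Each bond of the strip carries between $n$ and $2n$ gates. Lemma 3, with $I=\{2,\dots,\ell\}$ and $T=n$, gives
\begin{equation}
\Delta\equiv\avg{\Gamma(M')}=4\int_0^1F(x)\,dx\ge2F(1/2)\ge c_2\,n\sqrt\ell ,
\label{Delta}
\end{equation}
where $F$ refers to $M'$ and $c_2>0$ depends only on $q$.

Let $\xi$ be the difference of two independently and uniformly chosen levels of one sample of $M_n$. Let $\eta$ be the same quantity for $M'$. We include the randomness of the gates in both. Then $\xi$ and $\eta$ are independent, $\eta$ is symmetric, and
\[
\mathbb E|\xi|=\Gamma_n,\qquad\mathbb E|\eta|=\Delta,\qquad\mathbb E|\xi+\eta|=\avg{\Gamma(M'\otimes M_n)}.
\]
By the symmetry of $\eta$,
\[
\mathbb E|\xi+\eta|=\mathbb E\max\{|\xi|,|\eta|\}\ge\mathbb E\max\{|\xi|,\Delta\}.
\]
If $\Delta\ge2h$, the last expression is at least $\Gamma_n+h\Pr(|\xi|\le h)$. The probability here is $\avg{P(h)}$ at depth $n$. Combining with Eq.~\eqref{cut}, we obtain
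\begin{equation}
h\avg{P(h)}\le\Gamma_{n+\ell}-\Gamma_n+Cn\qquad\text{whenever }c_2n\sqrt\ell\ge2h .
\label{key}
\end{equation}

\subsection{Proof of Theorem 3(a)}

We may assume $h\le c_2N^{3/2}/2$, since otherwise Eq.~\eqref{pairs} follows from $P\le1$. Take $\ell=\lceil(2h/c_2N)^2\rceil$. For $N\ge n_0$ and $h\ge N^{5/4}$ we have $b+1\le\ell\le N$ and $\ell\le Ch^2/N^2$. So Eq.~\eqref{key} holds for all $N\le n<2N$. The sum over $n$ telescopes:
\[
\sum_{n=N}^{2N-1}(\Gamma_{n+\ell}-\Gamma_n)\le\sum_{n=2N}^{2N+\ell-1}\Gamma_n\le C\ell N^{3/2}.
\]
Therefore
\[
\avg{P(h)}_N\le C\,\frac{\ell N^{1/2}+N}h\le C\left(\frac h{N^{3/2}}+\frac Nh\right).
\]
For $h\ge N^{5/4}$ the second term is no larger than the first, which proves Eq.~\eqref{pairs}.

The interval from $E_{\lceil D/4\rceil}$ to $E_{\lceil D/2\rceil}$ has length $w/2$ and contains at least $D/4$ levels. So $w<\epsilon N^{3/2}$ implies $P(\epsilon N^{3/2})\ge1/16$. By Eq.~\eqref{pairs} and Markov's inequality, this has probability at most $C\epsilon$.

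In the other direction, Chebyshev's inequality within one sample gives $E_{\lceil D/4\rceil}\ge\Eb-2\sigma$ and $E_{\lceil D/2\rceil}\le\Eb+\sqrt2\,\sigma$. Thus $w\le7\sigma$, and the upper bound in Eq.~\eqref{wbound} follows from Theorem 2. \hfill$\square$

\subsection{Proof of Theorem 3(b)}

The bins at the different scales are nested. Hence $\varrho_{\mu+1}$ is the orthogonal projection of $\varrho_\mu$, in $L^2(\mathbb R)$, onto the functions that are constant on the larger bins. Two levels in the same bin of $\varrho_0$ are within $h_0$ of each other. It follows that
\[
\sum_{\mu=0}^{J-1}\|\varrho_\mu-\varrho_{\mu+1}\|_2^2\le\|\varrho_0\|_2^2\le\frac{P(h_0)}{h_0}.
\]
By part (a), the average of the right-hand side is at most $CN^{-3/2}$.

For $z\ge1$, split the energy axis into the window $|E-\Eb|\le2zN^{3/2}$ and its complement. All bins have width at most $N^{3/2}$. So the weight of any $\varrho_\mu$ outside the window comes from levels with $|E_j-\Eb|\ge zN^{3/2}$, and these make up a fraction at most $\sigma^2/(z^2N^3)$. Using the Cauchy--Schwarz inequality inside the window,
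\[
\|\varrho_\mu-\varrho_{\mu+1}\|_1\le\big(4zN^{3/2}\big)^{1/2}\,\|\varrho_\mu-\varrho_{\mu+1}\|_2+\frac{2\sigma^2}{z^2N^3}.
\]
Now average over $\mu$, $n$, and the gates. Use Cauchy--Schwarz once more for the first term, and $\langle\sigma^2\rangle\le Cn^3$ for the second. The left-hand side of Eq.~\eqref{flat} is then at most $C(z/J)^{1/2}+C/z^2$. The choice $z=J^{1/5}$ completes the proof. \hfill$\square$

\end{document}
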